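\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=3.3cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\ulambda}{\underline{\lambda}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
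\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\type}{type}

\begin{document}

\title[Small sets with prescribed transitivity]{Small sets with prescribed transitivity\\ in finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ernst and Schmidt showed that the shapes of the flags on which a subset of $\GL(n,q)$ is transitive form an upper set in the dominance order. We prove the converse for all $n$ and $q$: every nonempty upper set occurs, and it occurs for a subset whose size is optimal up to an absolute constant in the exponent. The main step concerns subsets that are transitive on linearly independent $t$-tuples. For fixed $t$ and $q$, the known examples have size $q^{n^2-O(n)}$. We show that the minimum size lies between $q^{\lfloor 3t/2\rfloor n-t^2}$ and $n^8q^{11tn/4+O(t^2)}$ and that no such subset is sharply transitive if $2\le t<(4n-1)/5$. We deduce that every transitive action of $\GL(n,q)$ admits a transitive subset of size polynomial in its degree.
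\end{abstract}

\maketitle

\section{Introduction}

Suppose that a finite group acts transitively on a set $\Omega$. A nonempty subset $Y$ of the group is \emph{transitive} on $\Omega$ if the number of $g\in Y$ with $gx=y$ is the same for all $x,y\in\Omega$, and it is \emph{sharply transitive} if this number is $1$. The size of a transitive subset is therefore a multiple of $\abs{\Omega}$.

For a partition $\tau=(\tau_1,\tau_2,\dots)$ of $n$, a \emph{$\tau$-flag} is a chain $\{0\}=V_0\le V_1\le\cdots$ of subspaces of $\FF_q^n$ in which $V_i/V_{i-1}$ has dimension $\tau_i$. Let $\Fc_\tau$ be the set of $\tau$-flags. The \emph{dominance order} on partitions is given by
\begin{equation}
\sigma\unlhd\tau\quad\Leftrightarrow\quad\sigma_1+\cdots+\sigma_k\le\tau_1+\cdots+\tau_k\quad\text{for all $k$}.   \label{eqn:dominance}
\end{equation}
Ernst and Schmidt~\cite{ES} proved the following theorem. It extends a result of Perin~\cite{Per} on subgroups and is a $q$-analog of results of Livingstone and Wagner~\cite{LW} and Martin and Sagan~\cite{MS} on the symmetric group.

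\begin{theorem}[{\cite[Theorem~1.4]{ES}}]
\label{thm:ES}
If $\sigma\unlhd\tau$ are partitions of $n$, then every subset of $\GL(n,q)$ that is transitive on $\Fc_\sigma$ is transitive on $\Fc_\tau$.
\end{theorem}

They also showed that reordering the parts of $\tau$ has no effect on transitivity, so nothing is lost by considering only partitions. Subgroups give hardly any examples for Theorem~\ref{thm:ES}. For instance, if $n\ge 6$, then a subgroup that is transitive on $2$-dimensional subspaces contains $\SL(n,q)$ and so is transitive on flags of every shape (see~\cite[Section~4]{ES}). Other examples come from \emph{$t$-designs} in $\GL(n,q)$, which are the subsets transitive on linearly independent $t$-tuples of vectors.

\begin{theorem}[{\cite[Theorem~6.5]{ES}}]
\label{thm:ES_existence}
For fixed $t$ and $q$ and $n\to\infty$, there are $t$-designs in $\GL(n,q)$ of size $o(\abs{\GL(n,q)})$.
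\end{theorem}

The designs obtained in the proof of this theorem have size $q^{n^2-O(n)}$, whereas the lower bound of~\cite[Theorem~5.3]{ES} is about $q^{tn}$. Two questions remain. Are there implications between the different kinds of transitivity other than those of Theorem~\ref{thm:ES}, and how small can a transitive set be? Our main result answers the first question completely and the second up to a constant in the exponent. Call a set $\Uc$ of partitions of $n$ an \emph{upper set} if $\sigma\in\Uc$ and $\sigma\unlhd\tau$ imply $\tau\in\Uc$.

\begin{theorem}
\label{thm:main}
There is an absolute constant $c$ such that the following holds for all $n$ and $q$. Let $\Uc$ be a nonempty set of partitions of $n$. There exists a subset $Y$ of $\GL(n,q)$ with
\[
\{\tau:\text{$Y$ is transitive on $\Fc_\tau$}\}=\Uc
\]
if and only if $\Uc$ is an upper set. In this case $Y$ can be chosen such that $\abs{Y}\le M^c$, where $M=\max_{\tau\in\Uc}\abs{\Fc_\tau}$.
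\end{theorem}

The forward implication is Theorem~\ref{thm:ES}, and of course every such $Y$ has at least $M$ elements. The bound on the size rests on the following strengthening of Theorem~\ref{thm:ES_existence}.

\begin{theorem}
\label{thm:designs}
There is an absolute constant $c$ such that, for all $q$ and $1\le t\le n$, a smallest $t$-design $Y$ in $\GL(n,q)$ satisfies
\[
q^{\lfloor 3t/2\rfloor n-t^2}\le\abs{Y}\le n^8\,q^{11tn/4+ct^2}.
\]
\end{theorem}

Thus the minimum size is $q^{\Theta(tn)}$, but for fixed $t\ge2$ it exceeds the number of $t$-tuples by a factor exponential in $n$. We do not close the gap between the two exponents. The upper bound has a consequence that is not restricted to flags.

\begin{theorem}
\label{thm:actions}
There is an absolute constant $c$ such that, whenever $\GL(n,q)$ acts transitively on a set $\Omega$, some subset of $\GL(n,q)$ of size at most $\abs{\Omega}^c$ is transitive on $\Omega$.
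\end{theorem}

The closest earlier result is due to Kuperberg, Lovett, and Peled~\cite{KLP}, who obtained $t$-transitive sets of size $(cn)^{ct}$ in the symmetric group of degree $n$. For arbitrary group actions, polynomial bounds are known when the elements may carry unequal weights (see Alon and Lovett~\cite{AL}). Work subsequent to~\cite{ES} treats wreath products~\cite{KS} and sharply transitive subsets of $\SL(2,q)$~\cite{BM}. We know of no earlier converse of Theorem~\ref{thm:ES} and no earlier improvement of Theorem~\ref{thm:ES_existence}.

The paper is arranged as follows. Section~\ref{sec:background} collects facts on characters and shows how unitriangular groups can be replaced by small subsets. In Section~\ref{sec:prescribed} we construct sets with prescribed transitivity. There we also treat the more general flags of~\cite{ES}, though only in a restricted range. Section~\ref{sec:divisibility} is about divisibility and contains the lower bound. In Section~\ref{sec:rounding} we prove a rounding theorem for arbitrary transitive actions, which we apply in Section~\ref{sec:existence} to obtain the upper bounds.

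\section{Characters and unitriangular subgroups}
\label{sec:background}

Throughout, $G=\GL(n,q)$ and $V=\FF_q^n$, and $p$ is the characteristic of $\FF_q$. For $k\le n$, we write $G_k$ for the copy of $\GL(k,q)$ in the top left corner of $G$. From now on all implied constants are absolute.

\subsection{Characters and flags}

For a nonempty subset $Y$ of $G$, put
\[
e_Y=\frac{1}{\abs{Y}}\sum_{y\in Y}y\in\CC G.
\]
We say that $Y$ \emph{annihilates} a character if $e_Y$ acts as zero on a module affording it. For an irreducible character, this means that the corresponding entry of the dual distribution of $Y$ in~\cite{ES} vanishes. The \emph{constituents} of a $G$-set $\Omega$ are the irreducible characters occurring in the permutation module $\CC[\Omega]$. Comparing matrix entries gives the following standard fact.

\begin{lemma}
\label{lem:criterion}
Let $G$ be transitive on $\Omega$. Then $Y$ is transitive on $\Omega$ if and only if $e_Y$ acts as $e_G$ on $\CC[\Omega]$, that is, if and only if $Y$ annihilates every nontrivial constituent of $\Omega$.
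\end{lemma}

We label the irreducible characters $\chi^{\ulambda}$ of $G$ as in~\cite[Section~2]{ES}. Thus $\ulambda$ assigns a partition $\ulambda(f)$ to each monic irreducible polynomial $f\ne X$ over $\FF_q$, subject to $\sum_f\abs{\ulambda(f)}\deg f=n$, and $\ulambda(1)$ stands for $\ulambda(X-1)$. If $\lambda=\ulambda(1)$ has size $n$, then $\chi^{\ulambda}$ is the \emph{unipotent} character of shape $\lambda$. The trivial character has shape $(n)$. By Young's rule, the constituents of $\Fc_\tau$ are the unipotent characters whose shape dominates $\tau$.

\subsection{The level of a character}

We call $n-\ulambda(1)_1$ the \emph{level} of $\chi^{\ulambda}$. This is the true level of Guralnick, Larsen, and Tiep~\cite{GLT}. For $t\le n$, the constituents of the set of linearly independent $t$-tuples are exactly the irreducible characters of level at most $t$, and the same is true for $V^t$ (see~\cite[Section~3]{GLT} or~\cite[Proposition~3.8]{ES}). In particular Galois conjugate characters have the same level. We identify $V^t$ with the space of $n\times t$ matrices and, for $x,y\in\CC G$, write
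\[
x\equiv_t y\quad\Leftrightarrow\quad\text{$x-y$ acts as zero on $\CC[V^t]$}.
\]
This relation is preserved by left and right multiplication, and $Y$ is a $t$-design if and only if $e_Y\equiv_te_G$. Note that the constituents of $\Fc_\tau$ have level at most $n-\tau_1$.

\begin{lemma}
\label{lem:corner}
The constituents of $G/G_{n-k}$ have level at most $2k$.
\end{lemma}
\begin{proof}
The group $G_{n-k}$ is the stabiliser of the last $k$ standard basis vectors and the last $k$ coordinate functionals. Hence $G/G_{n-k}$ is an orbit on $V^k\times(V^*)^k$. Each element of $G$ has equally many fixed points on $V$ and on $V^*$, so this set has the same permutation character as $V^{2k}$.
\end{proof}

\subsection{Unitriangular subgroups}

Let $\nf$ be the algebra of strictly upper triangular $n\times n$ matrices and put $U=I+\nf$. Put $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$, let $\af$ be the ideal of $\nf$ consisting of the matrices supported on the top right $a\times b$ block, and put $A=I+\af$.

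\begin{definition}
A subspace $\cf$ of a subalgebra $\hf$ of $\nf$ is \emph{$t$-dense} in $\hf$ if $\cf v=\hf v$ for all $v\in V^t$.
\end{definition}

Dense subspaces allow us to convert multisets of cosets into sets.

\begin{lemma}
\label{lem:replace}
Let $\cf$ be $t$-dense in $\hf$ and let $H$ be the group $I+\hf$.
\begin{enumerate}[(1)]
\item We have $e_{I+X+\cf}\equiv_te_H$ for each $X\in\hf$.
\item Let $g_1,\dots,g_N$ be a sequence in $G$ with at most $\abs{\hf}/\abs{\cf}$ terms in each left coset of $H$. Then there is a subset $Y$ of $G$ of size $N\abs{\cf}$ such that
\[
e_Y\equiv_t\frac1N\sum_{j=1}^Ng_je_H.
\]
The two sides also act identically on $(\omega\circ\det)\otimes\CC[V^t]$ for every character $\omega$ of $\FF_q^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\in V^t$. As $g$ runs through $I+X+\cf$ or through $H$, the matrix $gv$ runs uniformly through $v+\hf v$. This proves (1). A coset $gH$ is the disjoint union of $\abs{\hf}/\abs{\cf}$ sets $g(I+X+\cf)$. If the coset contains $k$ terms of the sequence, put $k$ of these sets into $Y$. Now (2) follows from (1) and the fact that $H\le\SL(n,q)$.
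\end{proof}

The first part of the next lemma uses the maximum rank distance codes of Delsarte~\cite{Del} and Gabidulin~\cite{Gab}. The other two are Gilbert--Varshamov arguments.

\begin{lemma}
\label{lem:dense}
Let $t\ge1$.
\begin{enumerate}[(1)]
\item The algebra $\af$ has a $t$-dense subspace of dimension at most $tb$.
\item Every subalgebra $\hf$ of $\nf$ has a $t$-dense subspace of dimension at most $2tn$.
\item The algebra $\nf$ has a $t$-dense subspace $\cf\supseteq\af$ with $\dim(\cf/\af)\le 2tb+t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), identify $\af$ with the space of $\FF_q$-linear maps $\FF_{q^b}\to\FF_q^a$ and fix a surjective such map $\pi$. Since the Moore matrix of linearly independent elements is invertible, the maps $f(x)=\sum_{i=0}^{t-1}c_ix^{q^i}$ with $c_i\in\FF_{q^b}$ take arbitrary prescribed values on any $t$ or fewer linearly independent elements. Hence the maps $\pi\circ f$ form a $t$-dense subspace.

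If $\cf v\ne\hf v$, then there is a $t\times n$ matrix $\xi$ such that $X\mapsto\tr(\xi Xv)$ vanishes on $\cf$, but not on $\hf$. Therefore $\cf$ is $t$-dense provided that no nonzero functional on $\hf$ of the form $X\mapsto\tr(RX)$ with $\rk R\le t$ vanishes on $\cf$. A given nonzero functional vanishes on $k$ independent uniformly random elements of $\hf$ with probability $q^{-k}$. Since there are fewer than $q^{2tn}$ nonzero matrices of rank at most $t$, a union bound proves (2).

For (3), let $\cf$ be spanned by $\af$ and $k$ random elements of $\nf$. Only functionals vanishing on $\af$ need to be considered. For these $R$ is block upper triangular with diagonal blocks $R_1$ and $R_2$ of orders $a$ and $b$, and the functional on $\nf$ depends only on $(R_1,R_2)$. Since $\rk R_1+\rk R_2\le t$, there are fewer than $(t+1)q^{2tb}\le q^{2tb+t}$ nonzero pairs. So $k=2tb+t$ suffices.
\end{proof}

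\section{Prescribed transitivity}
\label{sec:prescribed}

\subsection{Flags}

We first prove Theorem~\ref{thm:main} without the bound on the size.

\begin{theorem}
\label{thm:converse}
For every nonempty upper set $\Uc$ of partitions of $n$, there is a subset of $G$ that is transitive on $\Fc_\tau$ precisely when $\tau\in\Uc$.
\end{theorem}

Taking for $\Uc$ the set of partitions that dominate $\sigma$, we obtain the following.

\begin{corollary}
For subsets of $G$, transitivity on $\Fc_\sigma$ implies transitivity on $\Fc_\tau$ if and only if $\sigma\unlhd\tau$.
\end{corollary}

Let $\tau\ne(n)$ be a partition of $n$ with conjugate partition $\tau'$. Divide $\{1,\dots,n\}$ into consecutive intervals of lengths $\tau'_1,\tau'_2,\dots$ and let $J$ be the nonempty set of those $i$ for which $i$ and $i+1$ lie in the same interval. Then
\[
f_\tau:U\to(\FF_q,+),\qquad u\mapsto\sum_{i\in J}u_{i,i+1}
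\]
is a surjective homomorphism. Let $K_\tau$ be its kernel. These homomorphisms underlie the degenerate Gelfand--Graev characters, and the next lemma is a combinatorial form of a known property of these characters (see Zelevinsky~\cite{Zel}).

\begin{lemma}
\label{lem:orbits}
The elements $e_{K_\tau}$ and $e_U$ act differently on $\CC[\Fc_\sigma]$ if and only if $\sigma\unlhd\tau$.
\end{lemma}
\begin{proof}
They act differently if and only if some $U$-orbit on $\Fc_\sigma$ splits into several $K_\tau$-orbits. The orbit of a flag with stabiliser $S\le U$ splits if and only if $f_\tau(S)\ne\FF_q$.

By the Bruhat decomposition, each $U$-orbit contains a coordinate flag. Such a flag is given by a function $\gamma$ on $\{1,\dots,n\}$ that takes each value $k$ exactly $\sigma_k$ times, where $V_k$ is spanned by the standard basis vectors whose index $i$ satisfies $\gamma(i)\le k$. Its stabiliser $S$ consists of all $u\in U$ with $u_{ij}=0$ whenever $\gamma(i)>\gamma(j)$. Hence $f_\tau(S)=\{0\}$ if $\gamma$ is strictly decreasing on each of the intervals, and $f_\tau(S)=\FF_q$ otherwise. Recording which values occur on which interval, we see that the functions of the first kind correspond to zero-one matrices with row sums $\sigma$ and column sums $\tau'$. By the Gale--Ryser theorem~\cite{Rys}, such a matrix exists if and only if $\sigma\unlhd\tau$.
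\end{proof}

\begin{proposition}
\label{pro:switch}
Let $\Uc$ be a nonempty upper set with $(1^n)\notin\Uc$ and let $\tau^1,\dots,\tau^r$ be the maximal partitions of $n$ outside $\Uc$. Let $g_1,\dots,g_N\in G$, where $N\ge2^{n-1}$, and suppose that $\frac1N\sum_jg_je_U$ acts as $e_G$ on $\CC[\Fc_\sigma]$ for each $\sigma\in\Uc$. Put $K_j=K_{\tau^j}$ for $j\le r$ and $K_j=K_{\tau^1}$ for $j>r$. Then there are $u_1,\dots,u_N\in U$ such that
\[
x=\frac1N\sum_{j=1}^Ng_ju_je_{K_j}
\]
acts as $e_G$ on $\CC[\Fc_\sigma]$ for each $\sigma\in\Uc$, but for no $\sigma\in\{\tau^1,\dots,\tau^r\}$.
\end{proposition}
\begin{proof}
There are at most $2^{n-1}$ partitions of $n$, so $r\le N$. If $\tau$ does not dominate $\sigma$, then $ue_{K_\tau}$ acts as $e_U$ on $\CC[\Fc_\sigma]$ for all $u\in U$, by Lemma~\ref{lem:orbits}. No $\tau^j$ dominates a member of $\Uc$, so the first assertion holds for every choice of $u_1,\dots,u_N$.

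Put $u_j=I$ for $j>r$, and let $i\le r$. Since $\tau^1,\dots,\tau^r$ are pairwise incomparable, the action of $x$ on $\CC[\Fc_{\tau^i}]$ depends only on $u_i$. On this module $e_{K_i}$ differs from $e_U$, which is the average of $ue_{K_i}$ over $u\in U$. Hence the action of $x$ takes at least two values as $u_i$ varies, and we choose $u_i$ such that it differs from that of $e_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If $(1^n)\in\Uc$, take $G$ itself. Otherwise apply Proposition~\ref{pro:switch} to a left transversal $g_1,\dots,g_N$ of $U$ in $G$, for which $N\ge q^n-1$. The sets $g_ju_jK_j$ are disjoint and of equal size, so their union $Y$ satisfies $e_Y=x$. Thus $Y$ is transitive on $\Fc_\sigma$ for $\sigma\in\Uc$ and on no $\Fc_{\tau^j}$. Each $\tau\notin\Uc$ is dominated by some $\tau^j$, and so Theorem~\ref{thm:ES} shows that $Y$ is not transitive on $\Fc_\tau$.
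\end{proof}

\subsection{Flags with bases}

The set of irreducible characters annihilated by a subset of $G$ is closed under Galois conjugation. For characters of small level there is no other restriction.

\begin{theorem}
\label{thm:patterns}
Let $t\ge1$ and $n\ge8t+2$. Let $\Xc$ be a set of nontrivial irreducible characters of level at most $t$ that is closed under Galois conjugation. Then there is a subset of $G$ that annihilates a nontrivial irreducible character $\chi$ of level at most $t$ precisely when $\chi\notin\Xc$.
\end{theorem}
\begin{proof}
Put $F(g)=1+\sum_{\chi\in\Xc}(\chi(1)+\chi(g))$. Since $\sum_{\chi\in\Xc}\chi(1)<\abs{V^t}$, the values of $F$ are positive integers less than $2q^{tn}$. The central element $x=\sum_gF(g)g$ acts as a nonzero scalar on the modules affording members of $\Xc$ and as zero on all other nontrivial irreducible modules.

Let $\cf\subseteq\af$ be as in Lemma~\ref{lem:dense}~(1) and extend $F$ linearly to $\CC G$. As $F$ is a combination of characters of level at most $t$, Lemma~\ref{lem:replace}~(1) gives $F(ge_A)=F(ge_{I+\cf})$. Hence $k(gA)=\abs{\cf}F(ge_A)$ is a positive integer less than $2q^{tn}\abs{\cf}$. This is at most $\abs{\af}/\abs{\cf}$, because $a\ge4t+1$ implies $1+tn+2tb\le ab$. By Lemma~\ref{lem:replace}~(2) there is a set $Y$ such that $e_Y$ is $\equiv_t$-equivalent to a positive multiple of $\sum_{gA}k(gA)ge_A$, and so to a positive multiple of $xe_A$.

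It remains to note that $e_A$ is nonzero on each irreducible module of level at most $t$. Indeed, such a module has a nonzero vector fixed by the stabiliser of the first $t$ standard basis vectors, and this stabiliser contains $A$.
\end{proof}

Let $\sigma$ and $\tau$ be partitions with $\abs{\sigma}+\abs{\tau}=n$, where $\tau$ has no part $1$ if $q=2$. A \emph{$(\sigma,\tau)$-flag} is a flag whose successive quotients have dimensions $\sigma_1,\sigma_2,\dots,\tau_1,\tau_2,\dots$, together with an ordered basis of each quotient belonging to $\sigma$. Write $(\sigma,\tau)\preceq(\kappa,\lambda)$ if $\tau\unlhd\lambda$ in the sense of~\eqref{eqn:dominance} and the parts of $\kappa$, supplemented by parts equal to $1$, can be grouped so that the group sums are the parts of $\sigma$. Put $\type(\ulambda)=(\kappa,\ulambda(1))$, where each $f\ne X-1$ contributes $\abs{\ulambda(f)}$ parts $\deg f$ to $\kappa$. By~\cite[Proposition~3.8]{ES}, the character $\chi^{\ulambda}$ is a constituent of the set of $(\sigma,\tau)$-flags if and only if $(\sigma,\tau)\preceq\type(\ulambda)$. We obtain a converse of~\cite[Corollary~3.7]{ES}, the general form of Theorem~\ref{thm:ES}, when $\tau_1$ is large.

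\begin{corollary}
Suppose that $\tau_1\ge(7n+10)/8$. Transitivity on $(\sigma,\tau)$-flags implies transitivity on $(\hat\sigma,\hat\tau)$-flags if and only if each constituent of the second set of flags is a constituent of the first. For $q>2$ this holds if and only if $(\sigma,\tau)\preceq(\hat\sigma,\hat\tau)$.
\end{corollary}
\begin{proof}
The conditions are sufficient by Lemma~\ref{lem:criterion} and~\cite[Corollary~3.7]{ES}. Put $t=n-\tau_1+1$, so that $n\ge8t+2$ and the constituents of the first set have level less than $t$. Let $\chi$ be a constituent of the second set, but not of the first. We may assume that $\chi$ has level at most $t$. This is automatic if $\hat\tau_1\ge n-t$, and otherwise we take the unipotent character of shape $(n-t,t)$. Theorem~\ref{thm:patterns}, applied to the Galois orbit of $\chi$, gives a subset that is transitive on the first set only. If $q>2$, there are monic irreducible polynomials other than $X$ and $X-1$ of every degree, so some $\ulambda$ has type $(\hat\sigma,\hat\tau)$. This gives the last assertion.
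\end{proof}

\section{Divisibility conditions}
\label{sec:divisibility}

\subsection{A necessary condition}

A $t$-design is transitive on every transitive $G$-set whose constituents have level at most $t$. Using a second action in this way is an idea of O'Nan~\cite{ONan}; see also M\"uller and Nagy~\cite{MN}.

\begin{theorem}
\label{thm:lower}
Let $1\le t\le n$ and $k=\lfloor t/2\rfloor$. The size of every $t$-design in $G$ is divisible by
\[
q^{kn-k(k+1)/2}\prod_{i=0}^{t-1}(q^{n-i}-1)
\]
and is therefore at least $q^{\lfloor3t/2\rfloor n-t^2}$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:criterion} and~\ref{lem:corner}, the size is divisible by $\abs{G:G_{n-k}}$, whose $p$-part is $q^{kn-k(k+1)/2}$. It is also divisible by the number of linearly independent $t$-tuples, which is $q^{t(t-1)/2}\prod_{i=0}^{t-1}(q^{n-i}-1)$. For the inequality, use $q^{n-i}-1\ge q^{n-i-1}$ and $t(t+1)+k(k+1)\le2t^2$.
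\end{proof}

\begin{corollary}
If $2\le t<(4n-1)/5$, then no subset of $G$ is sharply transitive on linearly independent $t$-tuples.
\end{corollary}
\begin{proof}
Such a subset would force $kn-k(k+1)/2\le t(t-1)/2$. This reads $4n\le5t-2$ for even $t$ and $4n\le5t+1$ for odd $t$.
\end{proof}

The strict inequality is needed, since $A_7\le\GL(4,2)$ is sharply transitive on linearly independent triples (see~\cite[Section~4]{ES}).

\subsection{Integral solutions}

We next show that divisibility is not a much larger obstacle than Theorem~\ref{thm:lower} suggests.

\begin{proposition}
\label{pro:integral}
Let $1\le t<n$. There are $x\in\ZZ G$ and a positive integer $N_0\le q^{2tn+4t}$ such that $xe_A\equiv_tN_0e_G$.
\end{proposition}

We treat the prime $p$ and the other primes separately. Let $B$ be the group of upper triangular matrices in $G$ and put $R=\ZZ[1/p]$.

\begin{lemma}
\label{lem:torus}
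There is $y\in RG$ with $y\equiv_t(q-1)^te_B$.
\end{lemma}
\begin{proof}
Let $\epsilon_i$ be the average of the $q-1$ diagonal matrices in $G$ that agree with $I$ outside position $(i,i)$. These idempotents commute with each other and with $e_U$, and
\[
e_B=\epsilon_1\cdots\epsilon_ne_U=\sum_{J\subseteq\{1,\dots,n\}}\;\prod_{i\in J}(\epsilon_i-1)\,e_U.
\]
Each $U$-orbit on $V^t$ contains a matrix $v$ with at most $t$ nonzero rows, obtained by clearing every row that is a combination of later rows. If row $i$ of $v$ is zero, then $\epsilon_i$ fixes $e_Uv\in\CC[V^t]$. So the terms with $\abs{J}>t$ act as zero on $\CC[V^t]$. The other terms lie in $(q-1)^{-t}RG$.
\end{proof}

We use the following standard facts on the Iwahori--Hecke algebra $e_B(\CC G)e_B$ and its seminormal representations (see~\cite[Chapters~1 and~3]{Mat} and~\cite{Ram}). The $R$-span $\mathcal{H}$ of the elements $e_Bwe_B$, with $w$ a permutation matrix, is a ring with identity $e_B$. Put $T_i=q\,e_Bs_ie_B$, where $s_i$ is the transposition $(i,i+1)$. The \emph{Jucys--Murphy elements}
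\[
L_1=e_B,\qquad L_{i+1}=q^{-1}T_iL_iT_i\quad(1\le i<n)
\]
commute. If $W$ is an irreducible $G$-module, then $e_BW=0$ unless $W$ is unipotent. If $W$ is unipotent of shape $\lambda$, then $e_BW$ has a basis of common eigenvectors of $L_1,\dots,L_n$. On each of them the $n$ eigenvalues are, in some order, the numbers $q^{j-i}$, where $(i,j)$ runs through the boxes of $\lambda$ and $i$ is the row index.

\begin{lemma}
\label{lem:hecke}
There is $h\in\mathcal{H}$ with $h\equiv_t\prod_{i=0}^{t-1}(q^{n-i}-1)\,e_G$.
\end{lemma}
\begin{proof}
Over the commutative ring $R[L_1,\dots,L_n]$, divide the polynomial $\prod_{i=1}^n(z-L_i)$ with remainder by the monic polynomial $\prod_{i=0}^{n-t-1}(z-q^i)$. Let $S(z)$ be the quotient and put $h=(-q)^tS(q^{-1})$.

Since $h=he_B$, it is enough to consider the action on $e_BW$, where $W$ is unipotent of shape $\lambda$ with $\lambda_1\ge n-t$. The divisor accounts for the first $n-t$ boxes in the first row of $\lambda$. Hence $S(z)$ acts on each common eigenvector as $\prod(z-q^{j-i})$, where the product is over the remaining $t$ boxes. If $\lambda\ne(n)$, then $(2,1)$ is one of these boxes and $h$ acts as zero. If $\lambda=(n)$, then $h$ acts as
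\[
(-q)^t\prod_{j=n-t+1}^{n}(q^{-1}-q^{j-1})=\prod_{j=n-t+1}^n(q^j-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:integral}]
The integers $N$ such that $xe_A\equiv_tNe_G$ for some $x\in\ZZ G$ form an ideal of $\ZZ$. We exhibit two of its elements.

Let $\cf$ be as in Lemma~\ref{lem:dense}~(3). Since $\af$ is an ideal of $\nf$, the set $I+\cf$ is a union of $q^k$ left cosets of $A$, where $k\le2tb+t$. If $x_1$ is the sum of representatives of these cosets, then $x_1e_A\equiv_tq^ke_U$ by Lemma~\ref{lem:replace}~(1). Multiplying on the left by the sum of a transversal of $U$ in $G$, we find that the ideal contains $N_1=q^k\abs{G:U}$.

By Lemma~\ref{lem:torus}, every element of $(q-1)^{2t}\mathcal{H}$ is $\equiv_t$-equivalent to an element of $RG$. Lemma~\ref{lem:hecke} and $e_Ge_A=e_G$ then show that, for some $j$, the ideal contains
\[
N_2=p^j(q-1)^{2t}\prod_{i=0}^{t-1}(q^{n-i}-1).
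\]
Take $N_0=\gcd(N_1,N_2)$. Its $p$-part is at most $q^k\le q^{tn+2t}$, since $\abs{G:U}$ is prime to $p$. Its part prime to $p$ divides $N_2/p^j$ and so is also at most $q^{tn+2t}$.
\end{proof}

\section{A rounding theorem}
\label{sec:rounding}

This section shows how to pass from integral solutions to nonnegative ones. For a finite set $\Omega$, we identify its elements with the standard basis vectors of $\RR^\Omega$.

\begin{theorem}
\label{thm:rounding}
There is an absolute constant $C$ with the following property. Let a group act transitively on a finite set $\Omega$ and put $u=\frac{1}{\abs{\Omega}}\sum_{x\in\Omega}x$. Let $\phi:\RR^\Omega\to\RR^m$ be a linear map with $\phi(\Omega)\subseteq\{0,1\}^m$, one of whose coordinates equals $1$ on all of $\Omega$. Suppose that $\ker\phi$ is invariant under the group and is spanned by integer vectors of $\ell^1$-norm at most $L$, where $L\ge1$. Let $N$ be an integer satisfying
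\[
N\phi(u)\in\phi(\ZZ^\Omega)\quad\text{and}\quad N\ge CLm^{3/2}\log^4(2m\abs{\Omega}).
\]
Then there are $x_1,\dots,x_N\in\Omega$, not necessarily distinct, with $\sum_j\phi(x_j)=N\phi(u)$.
\end{theorem}

The hypotheses are modelled on the main theorem of Kuperberg, Lovett, and Peled~\cite{KLP}. That theorem produces sets and also counts them, but it requires $N$ to exceed the sixth power of the rank of $\phi$. In place of their local central limit theorem we use a pigeonhole argument with subset sums, familiar from the study of dissociated sets, followed by randomised rounding. The correction of a sample by a projection is related to the method of Alon and Lovett~\cite{AL}.

\begin{lemma}
\label{lem:hoeffding}
Let $v_1,\dots,v_k\in\RR^s$ satisfy $\norm{v_i}_\infty\le L$, where $k,s\le D$, and let $\alpha_1,\dots,\alpha_k\in\RR$. Then there are $\beta_i\in\{\lfloor\alpha_i\rfloor,\lceil\alpha_i\rceil\}$ with
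\[
\Big\lVert\sum_i(\alpha_i-\beta_i)v_i\Big\rVert_\infty\le L\sqrt{D\log(2D)}.
\]
\end{lemma}
\begin{proof}
Choose the $\beta_i$ independently with expectation $\alpha_i$. By Hoeffding's inequality, a given coordinate violates the bound with probability at most $1/(2D^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Let $\Delta$ be the largest integer with $2^\Delta\le(\Delta+1)^m$, so that $m\le\Delta=O(m\log 2m)$. Put $K=\lceil\log_2(4\abs{\Omega})\rceil$ and $D=2\Delta K$. Choose $s_1,s_2,\ldots\in\Omega$ independently and uniformly and put $S=\{s_1,\dots,s_D\}$. We establish two properties of this sample and then carry out the rounding.

Say that a subset $T$ of $\Omega$ \emph{generates} $x\in\Omega$ if $\phi(x)=\sum_{s\in T}\epsilon_s\phi(s)$ for some $\epsilon_s\in\{0,\pm1\}$. Let $p_k$ be the probability that $\{s_1,\dots,s_k\}$ does not generate $x$. It is nonincreasing in $k$. By transitivity and the invariance of $\ker\phi$, it does not depend on $x$, and so it is also the probability that $s_{k+1}$ is not generated by its predecessors. The images of the terms not generated by their predecessors have distinct subset sums, since a coincidence would generate the last term in the symmetric difference from earlier ones. As $k$ vectors in $\{0,1\}^m$ have at most $(k+1)^m$ subset sums, there are at most $\Delta$ such terms. Hence $\sum_kp_k\le\Delta$ and $p_{2\Delta}\le1/2$. Splitting the sample into $K$ independent batches of size $2\Delta$, we find that $S$ generates every element of $\Omega$ with probability at least $1-\abs{\Omega}2^{-K}\ge3/4$.

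Let $P$ be the orthogonal projection of $\RR^\Omega$ onto $(\ker\phi)^\perp$, let $d\le m$ be its rank, and let $\kappa(x,y)$ be the entries of $\abs{\Omega}P$. Since $P$ commutes with the group, we have $\kappa(x,x)=d$ and therefore $\abs{\kappa(x,y)}\le d$. From $Pu=u$ and $P^2=P$ we see that, for fixed $x$, the random variable $\kappa(x,s_j)$ has mean $1$ and second moment $d$. The inequality $e^z\le1+z+z^2$ for $\abs{z}\le1$ shows that $\exp(\kappa(x,s_j)/d)$ has mean at most $e^{2/d}$. By Markov's inequality, the probability that $\sum_{j=1}^D\kappa(x,s_j)>3D$ is at most $e^{-D/d}\le1/(4\abs{\Omega})$. So, with probability at least $3/4$, the vector
\[
\nu=u-Pw,\quad\text{where}\quad w=\frac{1}{3D}\sum_{j=1}^Ds_j,
\]
is nonnegative.

Fix a sample with both properties and put $E=L\sqrt{D\log(2D)}$. Since $D=O(m\log^2(2m\abs{\Omega}))$, we can choose $C$ such that $N\ge6DE$. By the first property there is a linear map $\pi:\RR^\Omega\to\RR^S$ with matrix entries in $\{0,\pm1\}$ that is the identity on $\RR^S$ and satisfies $\phi\pi=\phi$. Consequently $\phi(\ZZ^S)=\phi(\ZZ^\Omega)$, and the space $\RR^S\cap\ker\phi=\pi(\ker\phi)$ has a basis of at most $D$ integer vectors of $\ell^\infty$-norm at most $L$.

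By the second property and Carath\'eodory's theorem for cones, we have $N\phi(\nu)=\phi(\alpha)$ for a nonnegative vector $\alpha\in\RR^\Omega$ with at most $m\le D$ nonzero entries. Lemma~\ref{lem:hoeffding} gives a nonnegative vector $\beta\in\ZZ^\Omega$ with $\norm{\pi(\alpha-\beta)}_\infty\le E$. Put
\[
v=Nw+\pi(\alpha-\beta)\in\RR^S.
\]
Every entry of $v$ indexed by $S$ is at least $N/(3D)-E\ge E$. Since $\phi P=\phi$, we have
\[
\phi(v)=N\phi(u)-\phi(\beta)\in\phi(\ZZ^S).
\]
Choose $v_0\in\ZZ^S$ with $\phi(v_0)=\phi(v)$. Expand $v-v_0$ in the above basis of $\RR^S\cap\ker\phi$ and round the coefficients using Lemma~\ref{lem:hoeffding}. Adding the result to $v_0$ gives $v_1\in\ZZ^S$ with $\phi(v_1)=\phi(v)$ and $\norm{v-v_1}_\infty\le E$. Thus $v_1+\beta$ is a nonnegative integer vector with image $N\phi(u)$. The constant coordinate of $\phi$ shows that its entries sum to $N$.
\end{proof}

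\section{Existence of small transitive sets}
\label{sec:existence}

\subsection{Short relations}

To apply Theorem~\ref{thm:rounding}, we need short vectors spanning the relations. They come from a subgroup whose order does not depend on $n$.

\begin{lemma}
\label{lem:local}
Let $k=4t+4\le n$ and let $W$ be a $G$-module. If all irreducible constituents of $W$ as a $G_k$-module have level at most $t$, then the same holds for $W$ as a $G$-module.
\end{lemma}
\begin{proof}
By induction, it suffices to consider an irreducible $G_{j+1}$-module $W$, where $j\ge k$, whose constituents under $G_j$ have level at most $t$. Let $\chi^{\ulambda}$ be its character and $s$ its level. We have to show that $s\le t$.

The module $W$ has a nonzero vector fixed by the stabiliser in $G_j$ of the last $t$ standard basis vectors of $\FF_q^j$, and hence by $G_{j-t}$. Lemma~\ref{lem:corner} gives $s\le2t+2$. Therefore
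\[
\ulambda(1)_1=j+1-s>s\ge\ulambda(1)_2,
\]
and we can remove the last box from the first row of $\ulambda(1)$. This gives a character $\chi^{\umu}$ of $G_j$ of level $s$. By the Littlewood--Richardson rule (see~\cite[Lemma~2.1]{ES}), the character $\chi^{\ulambda}$ occurs in the parabolic induction of $\chi^{\umu}\otimes1$ from $G_j\times\GL(1,q)$. By Frobenius reciprocity, $\chi^{\umu}$ occurs in the restriction of $W$ to $G_j$. Hence $s\le t$.
\end{proof}

\begin{proposition}
\label{pro:relations}
Let $t\ge1$ and $n\ge4t+4$. The space $\{x\in\RR G:x\equiv_t0\}$ is spanned by elements of $\ZZ G$ of $\ell^1$-norm at most $q^{128t^2}$.
\end{proposition}
\begin{proof}
Put $k=4t+4$ and
\[
z=\sum_{g\in G_k}\sum_\chi\chi(1)\chi(g^{-1})\,g,
\]
where $\chi$ runs through the irreducible characters of $G_k$ of level greater than $t$. This set of characters is closed under Galois conjugation, so the coefficients of $z$ are integers. They are at most $\abs{G_k}$ in absolute value, and so $\norm{z}_1\le q^{2k^2}\le q^{128t^2}$.

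The element $z$ acts as zero on a $G_k$-module precisely when all its constituents have level at most $t$. In particular $z\equiv_t0$, because $V^t$ is a disjoint union of copies of $(\FF_q^k)^t$ as a $G_k$-set. Together with Lemma~\ref{lem:local}, this shows that the irreducible $G$-modules on which $z$ acts as zero are exactly those of level at most $t$. Since $\CC G$ is semisimple, the two-sided ideal generated by $z$ is $\{x\in\CC G:x\equiv_t0\}$. It is spanned by the integer vectors $gzg'$ with $g,g'\in G$, and these also span its real part over $\RR$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:designs}]
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, let $c_0\ge8$ be a sufficiently large absolute constant. If $n<c_0t$, then $G$ is itself a $t$-design of size $q^{O(t^2)}$. So assume that $n\ge c_0t$.

Let $\Omega=G/A$. We define $\phi:\RR^\Omega\to\RR^m$ with one coordinate for each pair $(\mathcal{O},v)$, where $\mathcal{O}$ is an $A$-orbit on $V^t$ and $v\in V^t$. This coordinate of $\phi(gA)$ is $1$ if $v\in g\mathcal{O}$ and is $0$ otherwise. The coordinate $(\{0\},0)$ is constant. If $\bar x$ denotes the image in $\RR^\Omega$ of $x\in\RR G$, then
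\begin{equation}
\phi(\bar x)=0\quad\Leftrightarrow\quad xe_A\equiv_t0,   \label{eqn:kernel}
\end{equation}
because the orbit sums span $e_A\CC[V^t]$. As $x$ and $xe_A$ have the same image, $\ker\phi$ is the image of $\{x\in\RR G:x\equiv_t0\}$. It is therefore $G$-invariant, and by Proposition~\ref{pro:relations} we can take $L=q^{128t^2}$ in Theorem~\ref{thm:rounding}. By Proposition~\ref{pro:integral} and~\eqref{eqn:kernel}, the condition $N\phi(u)\in\phi(\ZZ^\Omega)$ holds for all multiples $N$ of some $N_0\le q^{2tn+4t}$.

To estimate $m$, split a matrix in $V^t$ into its first $a$ rows $v_1$ and its last $b$ rows $v_2$. The group $A$ acts by $(v_1,v_2)\mapsto(v_1+Xv_2,v_2)$, where $X$ is an arbitrary $a\times b$ matrix. There are at most $q^{r(b+t)}$ matrices $v_2$ of rank $r$, and each of them accounts for $q^{a(t-r)}$ orbits. Hence
\[
m\le q^{tn}\,(t+1)\,q^{tb+t^2}\le q^{3tn/2+O(t^2)}.
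\]
Since $\log(2m\abs{\Omega})=O(n^2\log q)$, the hypotheses of Theorem~\ref{thm:rounding} are met by some multiple $N$ of $N_0$ with
\[
N\le n^8q^{9tn/4+O(t^2)}.
\]
By that theorem and~\eqref{eqn:kernel}, there are $g_1,\dots,g_N\in G$ with $\frac1N\sum_jg_je_A\equiv_te_G$.

Let $\cf\subseteq\af$ be as in Lemma~\ref{lem:dense}~(1). We have $N\le q^{O(tn)}$ and $\abs{\af}/\abs{\cf}\ge q^{b(a-t)}\ge q^{n^2/8}$, so that $N\le\abs{\af}/\abs{\cf}$ when $c_0$ is large enough. Lemma~\ref{lem:replace}~(2) now gives a $t$-design of size at most $Nq^{tb}\le n^8q^{11tn/4+O(t^2)}$.
\end{proof}

In particular, there is a $t$-design of size $q^{O(tn)}$ whenever $1\le t\le n$. This is all that the remaining two proofs require from Theorem~\ref{thm:designs}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Theorems~\ref{thm:ES} and~\ref{thm:converse}, only the bound on the size remains. Put $t=\max_{\sigma\in\Uc}(n-\sigma_1)$. If $t=0$, take $Y=\{I\}$. Otherwise choose $\sigma\in\Uc$ with $\sigma_1=n-t$. The largest Bruhat cell in $\Fc_\sigma$ has dimension
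\[
\sum_{i<j}\sigma_i\sigma_j=\frac12\Big(n^2-\sum_i\sigma_i^2\Big)\ge\frac{tn}{2}.
\]
Hence $M\ge q^{tn/2}$, and it suffices to find $Y$ of size $q^{O(tn)}$. Let $c_1$ be a sufficiently large absolute constant. If $n<c_1t$, then $\abs{G}\le q^{c_1tn}$ and the set in Theorem~\ref{thm:converse} will do. So assume that $n\ge c_1t$, which implies $(1^n)\notin\Uc$.

Let $\{g_1,\dots,g_N\}$ be a $t$-design with $N\le q^{O(tn)}$. Then $N\ge q^n-1$ and $\frac1N\sum_jg_je_U\equiv_te_G$, so Proposition~\ref{pro:switch} applies. Let $x$ and $\tau^1,\dots,\tau^r$ be as in that proposition. The first part of each $\tau^j$ is at least $n-t-1$, since otherwise moving a box from the last row to the first would give a larger partition outside $\Uc$. Hence the constituents of $\Fc_\sigma$ have level at most $t+1$ for all $\sigma\in\Uc\cup\{\tau^1,\dots,\tau^r\}$.

Let $\hf$ consist of the matrices in $\nf$ with zero superdiagonal. The group $H=I+\hf$ has order $q^{(n-1)(n-2)/2}$ and has index $q^{n-2}$ in each $K_j$. Thus $x$ is the average of $Nq^{n-2}$ elements of the form $ge_H$. By Lemma~\ref{lem:dense}~(2), there is a $(t+1)$-dense subspace $\cf$ of $\hf$ with $Nq^{n-2}\abs{\cf}\le q^{O(tn)}$, and this is at most $\abs{\hf}$ when $c_1$ is large enough. Lemma~\ref{lem:replace}~(2) gives a set $Y$ of size $q^{O(tn)}$ with $e_Y\equiv_{t+1}x$. It is transitive on $\Fc_\sigma$ for each $\sigma\in\Uc$ and on no $\Fc_{\tau^j}$. By Theorem~\ref{thm:ES}, it is then transitive on no $\Fc_\tau$ with $\tau\notin\Uc$.
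\end{proof}

For the last proof we need the following degree bounds of Guralnick, Larsen, and Tiep.

\begin{lemma}[{\cite[Section~1]{GLT}}]
\label{lem:degrees}
Let $n\ge2$, let $\chi$ be an irreducible character of $G$, and let $j(\chi)$ be the least level of a product of $\chi$ with a linear character. With $j=j(\chi)$, we have $\chi(1)\ge q^{j(n-j)}$. If $j\ge n/2$, then $\chi(1)>\frac{9}{16}(q-1)q^{n^2/4-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:actions}]
If all constituents of $\Omega$ are linear, then $G$ induces an abelian and hence regular group on $\Omega$, and a transversal of the kernel is sharply transitive. Otherwise let $t\ge1$ be the maximum of $j(\chi)$ over the constituents of $\Omega$. Lemma~\ref{lem:degrees} gives $\abs{\Omega}\ge q^{tn/2}$ if $t\le n/2$, and $\abs{\Omega}^3\ge4\abs{\Omega}>q^{n^2/4}$ if $t>n/2$. In both cases $q^{tn}\le\abs{\Omega}^{12}$, so it suffices to find a transitive set of size $q^{O(tn)}$. As before, we may assume that $n/t$ exceeds a large absolute constant, since otherwise $G$ will do. In particular $n\ge3$, so that every linear character of $G$ factors through the determinant. Hence each constituent of $\Omega$ is afforded by a module $(\omega\circ\det)\otimes W$, where $\omega$ is a character of $\FF_q^*$ and $W$ is irreducible of level at most $t$.

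Put $K=G_{t+1}$ and $K'=K\cap\SL(n,q)$. Any $t$ vectors of $\FF_q^{t+1}$ are fixed by matrices of every nonzero determinant. Thus $K$ and $K'$ have the same orbits on $V^t$, that is, $e_{K'}\equiv_te_K$. It follows that $K$ acts as $\omega\circ\det$ on the $K'$-fixed vectors of $(\omega\circ\det)\otimes W$. So $e_K$ acts as zero on this module if $\omega$ is nontrivial.

Let $Z$ be a $t$-design of size $q^{O(tn)}$. If $\omega$ is trivial and $W$ is not, then $e_Z$ acts as zero on the module. Therefore $e_Ke_Ze_A$ acts as zero on every nontrivial irreducible submodule of $\CC[\Omega]$. This element is the average of $\abs{K}\abs{Z}\le q^{O(tn)}$ elements of the form $ge_A$. Since $n/t$ is large, Lemma~\ref{lem:replace}~(2) applies with the subspace of Lemma~\ref{lem:dense}~(1). It gives a set $Y$ of size $q^{O(tn)}$ such that $e_Y$ acts as $e_Ke_Ze_A$ on $\CC[\Omega]$. By Lemma~\ref{lem:criterion}, this set is transitive on $\Omega$.
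\end{proof}

\end{document}
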